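\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\mst}{\operatorname{mst}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Oh}{\widetilde O}
\setlist{topsep=3pt,itemsep=2pt,parsep=0pt}
\title{A Simple Algorithm for Steiner Tree under Edge Updates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Giliberti, Hajiaghayi, Mahdavi, and Yang recently showed that a
constant-factor approximate Steiner tree can be maintained
deterministically under edge insertions and deletions in
$\Oh(n^{1/2+\zeta})$ amortized time, with constant-time cost queries and
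$\Oh(n^{1+\zeta})$ reporting time. After every update, their algorithm uses
a dynamic program on a top tree to decide which parts of an old tree to keep.

We give a short proof of their theorem, in which this decision is made in
advance. Discarding the $B$ heaviest edges of a terminal-metric MST leaves
a forest that stays cheap relative to the optimum, whatever the next $B$
updates are. An Euler tour of this forest identifies $O(B)$ terminals
that suffice to reconnect it. The proof uses the same dynamic spanner and
distance sparsifier as theirs, needs no dynamic trees or dynamic programming,
and gives a smaller approximation ratio.
\end{abstract}

\section{Introduction}
In the \emph{Steiner tree problem} we are given a weighted undirected graph
and a set $R$ of terminals, and we seek the lightest tree containing $R$.
A minimum spanning tree (MST) of the shortest-path metric on $R$ gives a
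$2$-approximation~\cite{KMB81}, and it can be found in near-linear
time~\cite{Meh88}. When every vertex is a terminal, an optimal tree can be
maintained under edge updates in polylogarithmic amortized
time~\cite{HLT01}. For general $R$, the first constant-factor approximation
with update time sublinear in the number of vertices is due to Giliberti,
Hajiaghayi, Mahdavi, and Yang~\cite{GHMY26}. Most of their proof is spent on
solving an auxiliary Steiner tree problem exactly after each update, and on
analyzing its solution. This suggests a question:
\begin{center}
\emph{Can the reusable part of a Steiner tree be chosen before the updates
are known?}
\end{center}

\paragraph{Our Contribution.}
It can, and this gives a short proof of their main theorem.

\begin{theorem}[{\cite[Theorem~1.1]{GHMY26}}]\label{thm:main}
Fix $0<\zeta<1/2$. Consider a connected undirected graph with $n$ vertices,
$m_0$ initial edges, polynomially bounded weights, and a terminal set $R$.
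An $O_\zeta(1)$-approximate Steiner tree for $R$ can be maintained
deterministically under edge insertions, deletions, and weight changes, with
initialization time $O((m_0+n)n^\zeta)$ and amortized update time
$\Oh(n^{1/2+\zeta})$. At any time, a cost query takes $O(1)$ time and the
tree can be reported in $\Oh(n^{1+\zeta})$ time.
\end{theorem}

We use no statement proved in~\cite{GHMY26}. Like that paper, we rely on
Mehlhorn's algorithm~\cite{Meh88}, a dynamic spanner~\cite{CP25} of stretch
$\sigma$, and a dynamic distance sparsifier~\cite{HLS24} of stretch $\rho$.
The last two concern only distances. For integer weights our ratio is
$2\sigma(1+\rho)$, compared with $2\sigma+2\sigma\rho(1+2\sigma)$
in~\cite{GHMY26}.

The simpler algorithm can also be iterated, which removes the square root.
This is a separate consequence, and Theorem~\ref{thm:main} does not depend
on it.

\begin{theorem}\label{thm:fast}
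In the setting of Theorem~\ref{thm:main}, there is a deterministic
$O_\zeta(1)$-approximation with the same query and reporting times that
performs the initialization and any $q$ updates in $O((m_0+n+q)n^\zeta)$
total time.
\end{theorem}

\subsection{Technical Overview}
A distance sparsifier lets us estimate the cost of connecting a set $U$ in
$\Oh(|U|n^\zeta)$ time. This is too slow for $U=R$. The framework
of~\cite{GHMY26}, which we keep, works in phases of $B$ updates. It retains a
forest computed on a spanner at the start of the phase, and uses the
sparsifier only to reconnect $O(B)$ representatives of that forest. What we
change is the choice of the forest and of the representatives.

\paragraph{Choosing the forest.}
An update may make parts of the old tree too expensive to keep. To find
these parts, \cite{GHMY26} joins the tree to an artificial hub, maintains a
minimum Steiner tree of the resulting graph by a $22$-state dynamic program
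over a top tree, and bounds its cost by charging walks to nearest terminals.
We instead discard the $B$ heaviest edges of the terminal-metric MST when the
phase begins. Any later optimal tree has at most $B$ updated edges. Without
them it is a forest of at most $B+1$ trees \emph{in the old graph}. Kruskal's
greedy rule then shows that what we kept costs at most $2\sigma$ times that
later optimum.

\paragraph{Choosing the representatives.}
We tour each tree of the forest, so that every terminal but the first is
reached from its predecessor along a piece of the tour. We mark the first
terminal, and we mark any other terminal when an update hits its piece. An
edge lies on at most two pieces, so an update marks at most two terminals.
The marked terminals are our representatives. They never have to be extracted
or replaced within a phase. Since they are terminals, an optimal tree for $R$
already connects them.

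\subsection{Related Work}
\paragraph{Dynamic Steiner trees.}
To our knowledge, \cite{GHMY26} contains the only earlier proof of
Theorem~\ref{thm:main}. Besides the phase framework, we take from it the
expansion of the terminal MST into a subgraph of the spanner, the use of the
sparsifier on a set that grows during a phase, and the reconnection on the
current spanner at reporting time. Earlier algorithms handle edge updates in
unweighted graphs in superlinear time~\cite{BHP21}, or terminal updates in a
fixed graph~\cite{LOP15}.

\paragraph{Forests and Euler tours.}
Our two static ingredients are classical. The optimality of a truncated MST
comes from Kruskal's algorithm~\cite{Kru56}, and Ravi~\cite{Rav94} gave a
$2$-approximation for covering terminals by a prescribed number of trees.
Setting aside most of an MST for a whole block of updates is similar in
spirit to Eppstein's offline algorithm~\cite{Epp94}, where the updates are
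known beforehand. Cutting an Euler tour at deleted edges is standard in
dynamic and fault-tolerant connectivity~\cite{HK99,DP20}. Hierarchies of
vertex sparsifiers, as in the proof of Theorem~\ref{thm:fast}, appear for
example in~\cite{CGHPS20}. Our contribution is to see that a truncated MST
and a fixed tour can replace the dynamic optimization in~\cite{GHMY26}.

\paragraph{Organization.}
Section~\ref{sec:prelim} states the model and the tools.
Section~\ref{sec:dynamic} proves Theorem~\ref{thm:main}, and
Appendix~\ref{app:fast} proves Theorem~\ref{thm:fast}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Model and Assumptions}
\paragraph{Graph and updates.}
The model is that of~\cite{GHMY26}. The vertex set $V$ and the terminal set
$R$ are fixed. Each of polynomially many updates inserts, deletes, or
reweights one edge. The simple graph $G_t$ after $t$ updates is connected and
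has weights in $[1,n^{O(1)}]$. We round all weights up to integers, which
increases the weight of any subgraph by a factor of at most $2$. We assume
that $n$ exceeds a constant depending on $\zeta$, since smaller instances can
be solved from scratch.

\paragraph{Notation and output.}
For a graph $Q$ and $X\subseteq V(Q)$, let $K_Q(X)$ be the complete graph on
$X$ weighted by the distances $d_Q$, and let $\mst_Q(X)$ be the weight of its
MST. Let $\OPT_t$ be the minimum weight of a Steiner tree for $R$ in $G_t$.
The algorithm keeps an implicit Steiner tree $T_t\subseteq G_t$, listed on
request, and a number $c_t$, returned by cost queries, with
$\OPT_t\le w(T_t)\le c_t\le O_\zeta(1)\cdot\OPT_t$.

\subsection{Algorithmic Primitives}
Both primitives are deterministic and work for polynomially bounded positive
integer weights. Neither needs the graph to be connected, so we pass a weight
change to them as a deletion followed by an insertion.

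\begin{theorem}[Chuzhoy and Parter~{\cite[Theorem~1.1 and
Corollary~9.2]{CP25}}]\label{thm:spanner}
For fixed $0<\zeta<1$ there is $\sigma=2^{\poly(1/\zeta)}$ such that, under
edge insertions and deletions, one can maintain a subgraph
$S_t\subseteq G_t$ that always has $O(n^{1+\zeta})$ edges and satisfies
$d_{S_t}\le\sigma d_{G_t}$. Initialization takes $O((m_0+n)n^\zeta)$ time
and each operation takes $O(n^\zeta)$ amortized time.
\end{theorem}

The published version has stretch $k^{O(1)}2^{O(1/\delta^6)}$, size
$n^{1+O(1/k)}$, and update time $n^{O(\delta)}$; we take $k=1/\delta$ to be a
sufficiently large integer of order $1/\zeta$. It starts with no edges and
allows $n^2$ operations. So we insert the initial edges one by one, and start
a new instance in the same way after every $\lfloor n^2/2\rfloor$ further
operations. This costs a constant factor in amortized time.

\begin{theorem}[Haeupler, Long, and
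Saranurak~{\cite[Theorem~13.1]{HLS24}}]\label{thm:sparsifier}
For fixed $0<\zeta<1$ there is $\rho=2^{\poly(1/\zeta)}$ such that, under
insertions and deletions of edges of $G_t$ and of members of a set
$U_t\subseteq V$, one can explicitly maintain a weighted graph $H_t$ that
contains $U_t$, has $O(|U_t|n^\zeta)$ vertices and edges, and satisfies
\[
d_{G_t}(u,v)\le d_{H_t}(u,v)\le\rho\,d_{G_t}(u,v)
\qquad\text{for all }u,v\in U_t.
\]
Initialization takes $O((m_0+n)n^\zeta)$ time and each operation takes
$O(n^\zeta)$ amortized time.
\end{theorem}

Here we take their parameter to be a small multiple of $\zeta$ and scale
$H_t$ so that it does not shorten distances. We only ever use the component
of $H_t$ that contains $U_t$.

\subsection{Terminal-Metric MSTs}
\begin{theorem}[Mehlhorn~\cite{Meh88}]\label{thm:mehlhorn}
Given a connected weighted graph $Q$ with $N$ vertices and $M$ edges and a
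nonempty $X\subseteq V(Q)$, one can compute in $O(M+N\log N)$ time an MST $T$
of $K_Q(X)$, a forest $\Phi\subseteq Q$ whose roots are the vertices of $X$,
and a shortest path in $Q$ for each edge $uv$ of $T$. This path is given by
one edge $xy$, together with the paths in $\Phi$ from $x$ to its root $u$ and
from $y$ to its root $v$.
\end{theorem}

To \emph{expand} a set $T'$ of edges of $T$, take the union of $X$ and the
paths of these edges, and output a spanning forest of this union. This takes
$O(N)$ time if each climb in $\Phi$ stops at the first vertex already
collected. The output has weight at most $w(T')$, joins the two ends of every
edge of $T'$, and has a vertex of $X$ in each of its trees.

We include proofs of two textbook facts.

\begin{lemma}[Doubling]\label{lem:double}
Let $Y$ be a weighted tree and $\varnothing\ne X\subseteq V(Y)$. If a graph
$Q$ satisfies $d_Q(u,v)\le\alpha\,d_Y(u,v)$ for all $u,v\in X$, then
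$\mst_Q(X)\le2\alpha\,w(Y)$.
\end{lemma}
\begin{proof}
A depth-first tour of $Y$ has length $2w(Y)$. Listing $X$ in order of first
visit gives a spanning path of $K_Q(X)$ of weight at most $2\alpha\,w(Y)$.
\end{proof}

\begin{lemma}[Truncated MST]\label{lem:kruskal}
Let $T$ be an MST of a connected graph $K$ with nonnegative weights. Obtain
$T'$ by discarding the $B$ heaviest edges of $T$, or all its edges if there
are fewer. Every spanning forest of $K$ with at most $B+1$ trees has weight
at least $w(T')$.
\end{lemma}
\begin{proof}
Such a forest has at least as many edges as $T'$. List its edges as
$f_1,f_2,\dots$ and those of $T$ as $e_1,e_2,\dots$, both by nondecreasing
weight. It suffices to show $w(e_j)\le w(f_j)$ for each $j$. As
$f_1,\dots,f_j$ are acyclic, some $f_i$ with $i\le j$ has ends that are not
connected by $e_1,\dots,e_{j-1}$. The path in $T$ between these ends contains
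some $e_\ell$ with $\ell\ge j$. Since $T$ is minimum,
$w(e_j)\le w(e_\ell)\le w(f_i)\le w(f_j)$.
\end{proof}

\section{Fully Dynamic Algorithm}\label{sec:dynamic}

\subsection{Algorithm}
Throughout, we maintain the spanner $S_t$ and the sparsifier $H_t$ for a set
$U_t\subseteq R$ of \emph{marked} terminals. The updates are divided into
phases of $B=\lceil\sqrt n\,\rceil$ updates. Let $G^\circ$ and $S^\circ$ be
the graph and the spanner when the current phase began. An edge is
\emph{touched} once an update of this phase has inserted, deleted, or
reweighted it. Thus at most $B$ edges are touched, and $G_t$ and $G^\circ$
agree on all other edges.

\medskip
\noindent\begin{minipage}{\linewidth}
\hrule\smallskip
\textbf{Algorithm 1} Steiner tree under edge updates
\smallskip\hrule\medskip
\textsc{StartPhase} (at initialization and after every $B$ updates)
\begin{enumerate}
\item Compute an MST of $K_{S^\circ}(R)$, discard its $B$ heaviest edges (or
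all, if there are fewer), and expand the rest into a forest
$F\subseteq S^\circ$. Store $w(F)$, measured in $G^\circ$.
\item Root each tree of $F$ at a terminal and take a depth-first tour from
the root. The \emph{route} of a non-root terminal $r$ is the part of the tour
from the discovery of the preceding terminal to the discovery of $r$. With
each edge of $F$, store the terminals whose routes use it.
\item Make the roots the only marked terminals.
\end{enumerate}
\textsc{Update}$(e)$
\begin{enumerate}[resume]
\item Pass the update to the spanner and the sparsifier. If $e\in F$, flag it
as touched and mark the terminals stored with it.
\end{enumerate}
\textsc{Estimate} (after each \textsc{StartPhase} and \textsc{Update})
\begin{enumerate}[resume]
\item Run Mehlhorn's algorithm on $(H_t,U_t)$ and store
$c_t=w(F)+\sigma\,\mst_{H_t}(U_t)$.
\end{enumerate}
\textsc{Report}
\begin{enumerate}[resume]
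\item Expand an MST of $K_{S_t}(U_t)$ into a tree $A_t\subseteq S_t$. Let
$F_t$ be $F$ without its touched edges. Return a spanning tree $T_t$ of the
component of $F_t\cup A_t$ that contains $R$.
\end{enumerate}
\smallskip\hrule
\end{minipage}

\subsection{Approximation Analysis}
Fix a time $t$, and let $T^*$ be an optimal Steiner tree for $R$ in $G_t$.
We show that few terminals need to be reconnected, and that the forest is
still cheap.

\begin{lemma}[Marked terminals]\label{lem:marks}
An update marks at most two terminals, and $|U_t|\le3B+1$. Every terminal is
connected in $F_t$ to a marked terminal.
\end{lemma}
\begin{proof}
The routes are non-overlapping parts of tours that traverse each edge of $F$
twice. Hence each edge lies on at most two routes. Since $F$ has at most
$B+1$ trees, $|U_t|\le(B+1)+2B$.

An unmarked terminal is not a root, and its route has no touched edge. That
route connects it in $F_t$ to a terminal discovered earlier. The last claim
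follows by induction on the order of discovery.
\end{proof}

\begin{lemma}[Forest cost]\label{lem:forest}
$w(F)\le2\sigma\OPT_t$.
\end{lemma}
\begin{proof}
Removing the touched edges from $T^*$ leaves at most $B+1$ trees. Let $Y$ be
one of them that contains a terminal. It is a subgraph of $G^\circ$ with the
same weights, so $d_{S^\circ}\le\sigma d_{G^\circ}\le\sigma d_Y$ on $V(Y)$.
By Lemma~\ref{lem:double}, the terminals of $Y$ are spanned in
$K_{S^\circ}(R)$ by a tree of weight at most $2\sigma w(Y)$. Together these
trees form a spanning forest of $K_{S^\circ}(R)$ with at most $B+1$ trees and
weight at most $2\sigma w(T^*)$. By Lemma~\ref{lem:kruskal}, the MST edges
kept in Step~1 weigh no more than this forest, and expansion does not increase
weight.
\end{proof}

\begin{theorem}\label{thm:ratio}
$T_t$ is a Steiner tree for $R$ in $G_t$, and
$\OPT_t\le w(T_t)\le c_t\le2\sigma(1+\rho)\OPT_t$.
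\end{theorem}
\begin{proof}
Both $F_t$ and $A_t$ are subgraphs of $G_t$. The tree $A_t$ connects $U_t$,
so by Lemma~\ref{lem:marks} one component of $F_t\cup A_t$ contains $R$. Thus
$T_t$ is a Steiner tree. On $U_t$ we have
$d_{S_t}\le\sigma d_{G_t}\le\sigma d_{H_t}$, which gives
\[
w(T_t)\le w(F)+\mst_{S_t}(U_t)\le w(F)+\sigma\,\mst_{H_t}(U_t)=c_t.
\]
Since $U_t\subseteq R\subseteq V(T^*)$ and
$d_{H_t}\le\rho\,d_{G_t}\le\rho\,d_{T^*}$ on $U_t$, Lemma~\ref{lem:double}
gives
\begin{equation}\label{eq:marked}
\mst_{H_t}(U_t)\le2\rho\OPT_t.
\end{equation}
Together with Lemma~\ref{lem:forest}, this yields
$c_t\le2\sigma\OPT_t+2\sigma\rho\OPT_t$.
\end{proof}

\subsection{Time and Space Analysis}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:ratio} gives the approximation ratio, up to the factor $2$
lost in rounding. It remains to bound the running times.

\emph{Updates.} Steps 1 and 2 take $\Oh(|E(S^\circ)|+n)=\Oh(n^{1+\zeta})$
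time per phase. By Lemma~\ref{lem:marks}, Step~3 makes $O(B)$ sparsifier
operations per phase, and Step~4 makes $O(1)$ operations on each primitive.
The record of an edge of $F$ is kept at its child endpoint, so it is found in
constant time. Step~5 takes $\Oh(Bn^\zeta)$ time, because $|U_t|=O(B)$. The
amortized update time is therefore
\begin{equation}\label{eq:time}
\Oh\bigl(n^{1+\zeta}/B+n^\zeta+Bn^\zeta\bigr)=\Oh(n^{1/2+\zeta}).
\end{equation}

\emph{Initialization.} Setting up the two primitives takes
$O((m_0+n)n^\zeta)$ time. The spanner has at most $m_0$ edges at this point,
so the first \textsc{StartPhase} and \textsc{Estimate} take
$\Oh(m_0+n+Bn^\zeta)$ time, which is within the same bound.

\emph{Queries.} A cost query reads $c_t$. Reporting runs Mehlhorn's algorithm
on $S_t$ and then handles $O(n)$ edges, in $\Oh(n^{1+\zeta})$ time.
\end{proof}

\begin{remark}[Parameters and space]
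The detailed form of the theorem~\cite[Theorem~4.13]{GHMY26} follows as well.
Run the spanner with exponent $\nu$ and the sparsifier with exponent $\eta$,
where $\nu+\eta<1$, and put $\mu=\max\{\nu,\eta\}$. Then \eqref{eq:time}
becomes $\Oh(n^{1+\nu}/B+n^\nu+Bn^\eta)$, which is
$\Oh(n^{(1+\nu+\eta)/2})$ for $B=\lceil n^{(1+\nu-\eta)/2}\rceil$.
Initialization takes $O((m_0+n)n^\mu)$ time and reporting takes
$\Oh(n^{1+\nu})$. Rounding up to multiples of $\varepsilon$, rather than to
integers, loses only a factor $1+\varepsilon$.

To bound the space, restart the whole algorithm after
$\max\{n,\lfloor m/4\rfloor\}$ updates, where $m$ is the number of edges at
the last start. This adds $O(n^\mu)$ amortized time. Between restarts, the
current number $m_t$ of edges satisfies $m_t+n=\Theta(m+n)$, and the
primitives receive $O(m+n)$ operations. They spend $O((m_t+n)n^\mu)$ time, so
they use at most that much space. Everything else takes space linear in the
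sizes of $G_t$, $S_t$, and $H_t$.
\end{remark}

\appendix
\section{Iterating the Algorithm}\label{app:fast}
Step~5 is itself a Steiner tree problem, on fewer terminals. We prove
Theorem~\ref{thm:fast} by applying the same reduction to it. All objects
below are the current ones, and $\OPT$ is the current optimum for $R$ in $G$.

\paragraph{Algorithm.}
Fix an integer $L>3/\zeta$, and put $\eta=1/L^2$ and
$B_i=\lceil n^{1-i/L}\rceil$ for $0\le i\le L$. We maintain sets
$R=U_0\supseteq U_1\supseteq\dots\supseteq U_L$, where the subscript now
denotes a level. For each $i$, a separate instance of
Theorem~\ref{thm:sparsifier}, with exponent $\eta$ and stretch $\rho$,
maintains a sparsifier $H_i$ of $G$ for $U_i$.

For $1\le i\le L$, level $i$ starts a phase by running Steps 1--3 with
$(H_{i-1},U_{i-1},B_i)$ in place of $(S^\circ,R,B)$. Its forest is $F_i$ and
its marked set is $U_i$. An \emph{event} at level $i$ is a change to an edge
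of $H_{i-1}$ or to a member of $U_{i-1}$. After each update to $G$ we process
the levels in increasing order, bringing $H_{i-1}$ up to date before level
$i$ and $H_L$ at the end. Level $i$ starts a new phase if level $i-1$ has
just done so, or if its current phase has had more than $B_i$ events.
Otherwise it marks each terminal whose route contains a changed edge, and
each new member of $U_{i-1}$. Within a phase of level $i$, both $U_{i-1}$ and
$U_i$ only grow, and $|U_i|\le3B_i+1$. After each update we compute
\[
c=\mst_{H_L}(U_L)+2\sum_{i=1}^L w(F_i).
\]
Cost queries return $\sigma c$. To report a tree, we expand an MST of
$K_S(R)$, where $S$ is the current spanner of Theorem~\ref{thm:spanner}.
This takes $\Oh(n^{1+\zeta})$ time.

\paragraph{Approximation.}
Each $r\in U_{i-1}\setminus U_i$ has an intact route in $H_{i-1}$ to a
terminal $r'\in U_{i-1}$ discovered earlier. The route has length at least
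$d_{H_{i-1}}(r,r')\ge d_G(r,r')$, and all routes together have length at most
$2w(F_i)$. Adding the edges $rr'$ to an MST of $K_G(U_i)$ connects $U_{i-1}$,
so $\mst_G(U_{i-1})\le\mst_G(U_i)+2w(F_i)$. Summing over $i$ gives
$\mst_G(R)\le c$. The reported tree therefore weighs at most
$\mst_S(R)\le\sigma c$.

For the upper bound, expand an MST of $K_{H_{i-1}}(U_{i-1})$ into a tree of
$H_{i-1}$. It contains all terminals present when level $i$ began its phase,
and has at most $B_i$ edges changed since then. The proof of
Lemma~\ref{lem:forest}, with this tree as $T^*$ and stretch $1$, gives
$w(F_i)\le2\mst_{H_{i-1}}(U_{i-1})$. As in \eqref{eq:marked},
$\mst_{H_j}(U_j)\le2\rho\OPT$ for every $j$. Hence $c\le(8L+2)\rho\OPT$.

\paragraph{Running time.}
Let $Z=m_0+n+q$. Let $N_i$ and $p_i$ be the total numbers of events and
phases at level $i$. Every phase after the first is caused by some level
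$j\le i$ exceeding its budget $B_j\ge B_i$, so
\[
p_iB_i\le n+\sum_{j\le i}N_j.
\]
The set $U_i$ changes $O(p_iB_i)$ times, so the instance maintaining $H_i$
spends $O((Z+p_iB_i)n^\eta)$ time. As $H_i$ is explicit, this also bounds the
number of changes made to it. Thus $N_1=O(Zn^\eta)$ and
$N_{i+1}=O((Z+p_iB_i)n^\eta)$. By induction, both $N_i$ and $p_iB_i$ are
$O(Zn^{i\eta})$.

Starting a phase at level $i$ takes
$\Oh(B_{i-1}n^\eta)=\Oh(B_in^{1/L+\eta})$ time, and an event takes $\Oh(1)$
time, apart from the sparsifier operations already counted. Computing $c$
takes $\Oh(n^\eta)$ time, since $|U_L|\le4$. The total is
$\Oh(Zn^{1/L+(L+1)\eta})\le\Oh(Zn^{3/L})=O(Zn^\zeta)$, and the spanner takes
$O(Zn^\zeta)$ time as well. This proves Theorem~\ref{thm:fast}.\qed

\section*{AI Use Statement}
This paper, including its proofs, was written by an AI model.

\begin{thebibliography}{CGHPS20}
\small
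\bibitem[BHP21]{BHP21}
T.~Bergamaschi, M.~Henzinger, M.~Probst Gutenberg, V.~Vassilevska Williams,
and N.~Wein. New techniques and fine-grained hardness for dynamic
near-additive spanners. In \emph{SODA}, 2021.

\bibitem[CGHPS20]{CGHPS20}
L.~Chen, G.~Goranci, M.~Henzinger, R.~Peng, and T.~Saranurak. Fast dynamic
cuts, distances and effective resistances via vertex sparsifiers. In
\emph{FOCS}, 2020. arXiv:2005.02368.

\bibitem[CP25]{CP25}
J.~Chuzhoy and M.~Parter. Fully dynamic algorithms for graph spanners via
low-diameter router decomposition. In \emph{SODA}, 2025. Full version:
arXiv:2601.20718.

\bibitem[DP20]{DP20}
R.~Duan and S.~Pettie. Connectivity oracles for graphs subject to vertex
failures. \emph{SIAM J. Comput.}, 49(6), 2020. arXiv:1607.06865.

\bibitem[Epp94]{Epp94}
D.~Eppstein. Offline algorithms for dynamic minimum spanning tree problems.
\emph{J. Algorithms}, 17(2), 1994.

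\bibitem[GHMY26]{GHMY26}
J.~Giliberti, M.~Hajiaghayi, M.~Mahdavi, and X.~Yang. Dynamic Steiner tree
under edge updates. arXiv:2611.04506, 2026.

\bibitem[HK99]{HK99}
M.~R. Henzinger and V.~King. Randomized fully dynamic graph algorithms with
polylogarithmic time per operation. \emph{J. ACM}, 46(4), 1999.

\bibitem[HLS24]{HLS24}
B.~Haeupler, Y.~Long, and T.~Saranurak. Dynamic deterministic
constant-approximate distance oracles with $n^\epsilon$ worst-case update
time. In \emph{FOCS}, 2024. Full version: arXiv:2402.18541.

\bibitem[HLT01]{HLT01}
J.~Holm, K.~de Lichtenberg, and M.~Thorup. Poly-logarithmic deterministic
fully-dynamic algorithms for connectivity, minimum spanning tree, 2-edge, and
biconnectivity. \emph{J. ACM}, 48(4), 2001.

\bibitem[KMB81]{KMB81}
L.~Kou, G.~Markowsky, and L.~Berman. A fast algorithm for Steiner trees.
\emph{Acta Informatica}, 15, 1981.

\bibitem[Kru56]{Kru56}
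J.~B. Kruskal. On the shortest spanning subtree of a graph and the traveling
salesman problem. \emph{Proc. Amer. Math. Soc.}, 7(1), 1956.

\bibitem[LOP15]{LOP15}
J.~\L\k{a}cki, J.~O\'cwieja, M.~Pilipczuk, P.~Sankowski, and A.~Zych. The
power of dynamic distance oracles: Efficient dynamic algorithms for the
Steiner tree. In \emph{STOC}, 2015. arXiv:1308.3336.

\bibitem[Meh88]{Meh88}
K.~Mehlhorn. A faster approximation algorithm for the Steiner problem in
graphs. \emph{Inform. Process. Lett.}, 27(3), 1988.

\bibitem[Rav94]{Rav94}
R.~Ravi. A primal-dual approximation algorithm for the Steiner forest
problem. \emph{Inform. Process. Lett.}, 50(4), 1994. Also Brown University
Technical Report CS-93-42.
\end{thebibliography}
\end{document}
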